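# Crystalline hexagonal curvature flow of networks: a short proof of existence and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bellettini, Kholmatov and Almuratov that a simple planar network has a unique hexagonal crystalline curvature flow, which lasts until a segment vanishes. The curvature is the current in a network of resistors, and the flow is a smooth ordinary differential equation for the vertices. We also show that the vertices converge at a finite maximal time.

## 1. Introduction

The grain boundaries of a planar polycrystal form a network of curves, which moves so as to lower its anisotropic length. When the Wulff shape is a polygon, the curves are expected to be polygonal, with sides that translate at a speed given by their crystalline curvature. For a single curve this leads to the ordinary differential equations of Angenent and Gurtin [1] and Taylor [9].

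Triple junctions couple the curvatures of different sides, and may force new sides to appear [2, 9]. Short-time existence for a single stable junction was proved in [2, 3]. For a regular hexagonal Wulff shape, Bellettini, Kholmatov and Almuratov [4] allow any finite number of junctions with $120^\circ$ angles. Their main existence result, [4, Theorem 1.1], is the following (see also Theorem 3.2).

**Theorem 1.1.** *Every simple network $\mathscr S^0$ is the initial datum of exactly one $\phi$-curvature flow $\{\mathscr S(t)\}_{t\in[0,T^\dagger)}$ with maximal interval of existence. If $T^\dagger<+\infty$, then the length of some segment tends to zero as $t\nearrow T^\dagger$.*

The proof in [4] locates the minimizer of a constrained quadratic problem by means of irreducible matrices and a Neumann series. It then divides the junctions into two classes, reconstructs networks from compatible heights, and applies a contraction argument. We replace these steps with two observations.

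- The Cahn–Hoffman field is described by a scalar potential, whose constraint can be dropped by truncation. The curvature is therefore an electric current. It depends smoothly on the lengths and obeys Kirchhoff's law at every junction.
- Kirchhoff's law is exactly the condition for a junction to have a velocity. Hence the positions of the vertices solve a smooth ODE, and no reconstruction is needed.

One must also exclude that two edges collide while all lengths stay positive. This is implicit in [4, Section 4, Step 2], and we prove it by examining a closest pair of points.

In [4] the vanishing of a segment is established as a lower limit of its length. In that form the theorem is proved by the end of Section 4. Section 5 turns the lower limit into a limit. The classification of self-shrinkers in [4] is a separate result, which we do not discuss.

Several ingredients have earlier sources. The description of a balanced junction by one parameter comes from [2]. The quadratic form (2.3) appears in [4], as does the curvature balance at junctions where the constraint is inactive. Orienting the edges along three fixed directions is a device used for minimal networks in [8], and the electrical arguments are classical [5]. Lemma 3.3 adapts to networks the comparison of facets of Giga and Gurtin [6]; for the embeddedness of smooth networks see [7]. None of these results is assumed below. We use only the standard existence, uniqueness and continuation theorem for smooth ODEs.

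## 2. Preliminaries

### 2.1. The anisotropy

Let $\phi$ be the norm whose unit ball $B^\phi$ is the regular hexagon with inradius $1$ and two horizontal facets, and let $\phi^o$ be the dual norm. Set $a:=1/\sqrt3$. If $\tau$ is a unit vector parallel to a facet and $\nu=\tau^\perp$ is its counterclockwise rotation by $90^\circ$, then $\phi^o(\nu)=1$, and the facet with outer normal $\nu$ is
$$\{\nu+u\tau:\ |u|\le a\}.$$

### 2.2. Simple and parallel networks

The definitions are those of [4], written edge by edge.

**Definition 2.1 (Simple network).** A *simple network* is a connected union of finitely many oriented closed segments and half-lines, called *edges*, such that:

- each edge is parallel to a facet of $B^\phi$;
- distinct edges meet only at common endpoints, where they form an angle of $120^\circ$;
- each endpoint, or *vertex*, belongs to two edges (a *simple vertex*) or to three (a *triple junction*).

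An edge $e$ has unit tangent $\tau_e$ and normal $\nu_e=\tau_e^\perp$, and a segment $e$ has length $L_e$. For an endpoint $v$ of $e$, let $\xi_{v,e}$ be the unit vector pointing from $v$ along $e$, and put $\sigma_{v,e}:=\xi_{v,e}\cdot\tau_e\in\{\pm1\}$. Edges with a common vertex are *adjacent*.

Two simple networks are *parallel* if their edges and vertices can be labelled so that they have the same incidences and the same vectors $\tau_e$ and $\xi_{v,e}$, and corresponding half-lines lie on the same line.

### 2.3. $\phi$-curvature

**Definition 2.2 (Cahn–Hoffman field).** A *CH field* consists of Lipschitz maps $N_e$, from each edge $e$ to the facet with outer normal $\nu_e$, such that
$$\sum_{e\ni v}\sigma_{v,e}N_e(v)=0\qquad\text{at every vertex }v.\tag{2.1}$$
It is *minimal* if it minimizes $\sum_e\int_e(\operatorname{div}_\tau N_e)^2\,d\mathcal H^1$. The *$\phi$-curvature* of $e$ is $\kappa_e^\phi:=\operatorname{div}_\tau N_e$ for a minimal field.

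At a simple vertex, (2.1) expresses the continuity of the field along a consistently oriented curve. At a junction it is the balance condition. Lemma 2.3 shows that $\kappa_e^\phi$ is a well-defined constant.

Reversing an edge changes the signs of $\nu_e$, $N_e$ and $\kappa_e^\phi$, and leaves $\kappa^\phi_e\nu_e$ unchanged. We may therefore fix three unit vectors parallel to the facets and with sum zero, and *orient every edge by one of them*. Because of the $120^\circ$ angles, the edges at a vertex then all leave it or all enter it. Thus $\sigma_{v,e}=:\sigma_v$ depends only on $v$.

### 2.4. Computation of the $\phi$-curvature

Fix a simple network $\mathscr S^0$ with $n\ge1$ segments. (A network without segments has zero curvature and is stationary.) Write
$$N_e=\nu_e+u_e\tau_e,\qquad |u_e|\le a,$$
so that $\operatorname{div}_\tau N_e=u_e'$, the derivative in the direction $\tau_e$. Condition (2.1) becomes $\sum_{e\ni v}(\nu_e+u_e(v)\tau_e)=0$.

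- At a triple junction, $\sum\nu_e=0$, and $\sum\tau_e=0$ is the only linear relation among the tangents. So (2.1) says that the three numbers $u_e(v)$ are equal. We call their common value the *potential* $u_v$.
- At a simple vertex with edges $e,f$, take scalar products with $\nu_f$ and $\nu_e$. Since $\nu_e\cdot\nu_f=-\frac12$ and $\tau_e\cdot\nu_f=-\tau_f\cdot\nu_e=\pm\frac{\sqrt3}2$, condition (2.1) is equivalent to
$$u_e(v)=\frac1{2\,\tau_f\cdot\nu_e}\in\{\pm a\}\tag{2.2}$$
together with the same formula with $e$ and $f$ exchanged.

Now let the potentials be *arbitrary real numbers*, keeping the values (2.2). For a segment $e$ oriented from $v$ to $w$, put $d_e:=u_e(w)-u_e(v)$. The vector $d=(d_e)$ ranges over an affine subspace $\mathcal A\subset\mathbb R^n$, which is the same for all networks parallel to $\mathscr S^0$. For any $L\in(0,+\infty)^n$, the positive definite form
$$D_L(d):=\sum_{e\text{ segment}}\frac{d_e^2}{L_e}\tag{2.3}$$
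has a unique minimizer $d(L)$ on $\mathcal A$. Define
$$\kappa_e(L):=\frac{d_e(L)}{L_e}\ \text{ for segments},\qquad \kappa_e(L):=0\ \text{ for half-lines}.$$
Up to sign, these are the currents through resistors $L_e$ whose terminals are held at the voltages (2.2).

**Lemma 2.3 (Curvatures and vertex velocities).** *Let $L\in(0,+\infty)^n$ and $m:=\min_e L_e$.*

*(a) The functions $\kappa_e$ are smooth, and $|\kappa_e|\le 2a/L_e$ for every segment. A simple network parallel to $\mathscr S^0$ with lengths $L$ has a minimal CH field, and $\kappa_e^\phi=\kappa_e(L)$.*

*(b) At a triple junction, $\sum_{e\ni v}\kappa_e=0$. At every vertex there is a unique $W_v=W_v(L)\in\mathbb R^2$ such that*
$$W_v\cdot\nu_e=-\kappa_e\qquad\text{for all }e\ni v.\tag{2.4}$$
*It is smooth in $L$, and $|W_v|\le C_0/m$ for an absolute constant $C_0$.*

*(c) At a simple vertex with edges $e,f$,*
$$W_v=2a\big(|\kappa_f|\,\xi_{v,e}+|\kappa_e|\,\xi_{v,f}\big).\tag{2.5}$$

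*(d) If both endpoints of a segment $e$ are simple, and the two adjacent edges point to the same side of $e$, then $|\kappa_e|=2a/L_e$.*

*Proof.* (a) In affine coordinates on $\mathcal A$, the minimizer solves a linear system with positive definite matrix and coefficients smooth in $L$. Hence it is smooth in $L$.

Truncation to $[-a,a]$ is $1$-Lipschitz and fixes the values (2.2), so it increases no $|d_e|$. Thus $d(L)$ is realized by potentials in $[-a,a]$, which we use from now on. In particular $|d_e|\le2a$.

For any CH field, the Cauchy–Schwarz inequality gives
$$\sum_e\int_e(u_e')^2\,d\mathcal H^1\ \ge\ D_L(d)\ \ge\ D_L(d(L)).$$
Equality holds throughout exactly when $u_e'=\kappa_e(L)$ on every edge. It is attained by extending the chosen endpoint values affinely along segments and constantly along half-lines.

(b) The derivative of $D_L$ with respect to $u_v$ is $-2\sigma_v\sum_{e\ni v}\kappa_e$. It vanishes because the minimization is unconstrained. At any vertex, two of the equations (2.4) determine $W_v$. At a junction the third follows, since $\sum\nu_e=0$ and $\sum\kappa_e=0$. Smoothness and the bound follow from (a).

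(c) Write $W_v=\alpha\xi_{v,e}+\beta\xi_{v,f}$. By (2.2),
$$\xi_{v,f}\cdot\nu_e=\frac{\sigma_v}{2u_e(v)}.\tag{2.6}$$
So (2.4) gives $\beta=-2\sigma_vu_e(v)\kappa_e$, whence $|\beta|=2a|\kappa_e|$. If $e$ is a half-line, then $\beta=0$. If $e$ has a second endpoint $w$, then $\kappa_e=\sigma_v(u_e(w)-u_e(v))/L_e$, and
$$\beta=\frac{2u_e(v)\,(u_e(v)-u_e(w))}{L_e}\ge0,$$
because $|u_e(w)|\le a=|u_e(v)|$. The same argument applies to $\alpha$.

(d) The left-hand side of (2.6) has the same value at both endpoints $v,w$, while $\sigma_w=-\sigma_v$. Hence $u_e(w)=-u_e(v)$ and $|d_e|=2a$. ∎

## 3. $\phi$-curvature flow of simple networks

If $\mathscr S(t)$ is parallel to $\mathscr S^0$, the *height* $h_e(t)$ is the displacement of the line of $e$ from its initial position, measured in the direction $\nu_e$.

**Definition 3.1 ($\phi$-curvature flow).** A family $\{\mathscr S(t)\}_{t\in[0,T)}$ of networks parallel to $\mathscr S^0=\mathscr S(0)$ is a *$\phi$-curvature flow* if the heights belong to $C^0([0,T))\cap C^1((0,T))$ and satisfy $h_e'=-\kappa_e^\phi$ in $(0,T)$.

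The following statement contains Theorem 1.1.

**Theorem 3.2 (Existence, uniqueness and maximal time).** *Let $\mathscr S^0$ be a simple network.*

*(i) There are $T^\dagger\in(0,+\infty]$ and a $\phi$-curvature flow of simple networks on $[0,T^\dagger)$ starting from $\mathscr S^0$. Every $\phi$-curvature flow starting from $\mathscr S^0$ is a restriction of it.*

*(ii) If $T^\dagger<+\infty$, then $\min_eL_e(t)\le C\sqrt{T^\dagger-t}$ for an absolute constant $C$.*

*(iii) If $T^\dagger<+\infty$, then all vertices converge as $t\nearrow T^\dagger$, and $L_e(t)\to0$ for some segment $e$.*

We need one more lemma. Given a simple network, extend the vectors $W_v$ to a field $W$ that is affine on segments and constant on half-lines. By (2.4), $W\cdot\nu_e=-\kappa_e$ along all of $e$.

Let $\rho$ be the least distance between two distinct nonadjacent edges. Call $(x,y)$ a *closest pair* if $x$ and $y$ lie on two such edges and $|x-y|=\rho$. Closest pairs exist, since the distance between two convex polyhedra is attained.

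**Lemma 3.3 (Closest points do not approach).** *If $\rho<m$, then some closest pair $(x,y)$ satisfies*
$$(W(y)-W(x))\cdot(y-x)\ge0.$$

*Proof. Step 1.* Let $x\in e$, $y\in f$ be a closest pair on nonadjacent edges $e,f$, and put $z:=y-x$. Suppose that $x$ is a vertex. We claim that
$$\xi_{x,g}\cdot z\le0\ \text{ for all edges }g\ni x,\qquad x\text{ is simple},\qquad W(x)\cdot z\le0.\tag{3.1}$$

No edge $g\ni x$ is adjacent to $f$. Otherwise $g$ would be a segment starting at $x$ and meeting $f$ at its other endpoint with an angle of $120^\circ$, which gives $|z|\ge L_g\ge m$. Hence $x$ is the point of $g$ nearest to $y$, and $\xi_{x,g}\cdot z\le0$.

The three directions at a triple junction span the plane and sum to zero, so these inequalities would force $z=0$. Thus $x$ is simple, and (2.5) gives $W(x)\cdot z\le0$. Symmetrically, if $y$ is a vertex, then $W(y)\cdot z\ge0$.

*Step 2.* If both points of a closest pair are interior to their edges, the edges are parallel, and we slide the pair until one point reaches a vertex. So we may assume that $x$ is a vertex. If $y$ is a vertex too, Step 1 concludes the proof.

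Otherwise $z\perp f$. The edge directions $\xi$ with $\xi\cdot z\le0$ are then four consecutive ones among the six, the first and last being parallel to $f$. The two edges at $x$ form an angle of $120^\circ$, so one of them is parallel to $f$. By Step 1 we may take this edge as $e$. Now $W\cdot z$ is constant on $e$ and on $f$, and it is nonpositive on $e$. There are three cases.

- *The edge $f$ is a half-line.* Then $W(y)\cdot z=0$.
- *The set $e+z$ contains an endpoint $y'$ of $f$.* Then $(y'-z,y')$ is a closest pair, and $W(y)\cdot z=W(y')\cdot z\ge0$ by Step 1.
- *Neither holds.* Then $e+z\subset f$, so $e$ is a segment with $L_e\le L_f$. Both endpoints of $e$ satisfy (3.1), so they are simple and the adjacent edges point away from $f$. By Lemma 2.3 (d) and (a),
$$W(x)\cdot z=-\frac{2a\rho}{L_e}\le-\frac{2a\rho}{L_f}\le W(y)\cdot z.$$

In each case $W(x)\cdot z\le W(y)\cdot z$. ∎

## 4. Proof of Theorem 3.2 (i) and (ii)

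*Step 1: the equation.* Let $X=(X_v)$ list a position in $\mathbb R^2$ for each vertex. For a segment $e$ oriented from $v$ to $w$, put $L_e(X):=(X_w-X_v)\cdot\tau_e$. On the open set
$$U:=\{X:\ L_e(X)>0\text{ for all segments }e\}$$
consider the smooth system
$$X_v'=W_v(L(X)).\tag{4.1}$$
Let $X:[0,T^\dagger)\to U$ be its maximal solution starting from the vertices of $\mathscr S^0$, and set $m(t):=\min_eL_e(X(t))$.

By (2.4), the two endpoints of a segment have the same normal velocity, so $X_w-X_v=L_e\tau_e$ at all times. Likewise, the endpoint of a half-line stays on its original line. Let $\mathscr S(t)$ be the union of the segments $[X_v(t),X_w(t)]$ and of the half-lines issuing from the points $X_v(t)$ in their original directions.

All directions and angles are preserved. Therefore $\mathscr S(t)$ is a simple network parallel to $\mathscr S^0$ whenever the least distance $\rho(t)$ between distinct nonadjacent edges is positive.

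*Step 2: embeddedness.* The function $\rho$ is continuous and $\rho(0)>0$. Suppose that $\rho(T)=0$ for some $T<T^\dagger$. Choose $\varepsilon>0$ with
$$\varepsilon(T+1)<\min\Big\{\rho(0),\ \min_{[0,T]}m\Big\},$$
and let $t_0\in(0,T)$ be the first time at which $\rho(t)=\varepsilon(T+1-t)$. Then $0<\rho(t_0)<m(t_0)$, so Lemma 3.3 provides a closest pair $x,y$ in $\mathscr S(t_0)$.

Move $x$ and $y$ with their edges, keeping barycentric coordinates fixed on a segment and the distance from the endpoint fixed on a half-line. Their velocities at $t_0$ are $W(x)$ and $W(y)$. By the lemma, $|y(t)-x(t)|$ has nonnegative derivative at $t_0$. On the other hand,
$$|y(t)-x(t)|\ge\rho(t)\ge\varepsilon(T+1-t)\qquad\text{for }t\le t_0,$$
with equality at $t_0$. So the derivative is at most $-\varepsilon$, a contradiction.

Thus $\mathscr S(t)$ is simple for all $t<T^\dagger$. By (2.4) and Lemma 2.3 (a), $h_e'=-\kappa_e^\phi$, and $\mathscr S(\cdot)$ is a $\phi$-curvature flow.

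*Step 3: uniqueness.* Consider any $\phi$-curvature flow on $[0,T)$ starting from $\mathscr S^0$. Each vertex is the intersection of two nonparallel lines, so it is an affine function of their heights. It is therefore continuous on $[0,T)$ and $C^1$ on $(0,T)$, with $X_v'\cdot\nu_e=-\kappa_e$ for all $e\ni v$. By Lemma 2.3 (b), the vertices solve (4.1). Hence $T\le T^\dagger$ and the two flows coincide on $[0,T)$. This proves (i).

*Step 4: the maximal time.* Let $T^\dagger<+\infty$. By Lemma 2.3 (b), $|L_e'|\le2C_0/m$. So $m$ is locally Lipschitz and $|(m^2)'|\le4C_0$ almost everywhere. In particular, $m(t)$ has a limit as $t\nearrow T^\dagger$.

If this limit were positive, $X'$ would be bounded and $X(t)$ would converge to a point of $U$, contradicting maximality. Hence the limit is zero, and $m(t)^2\le4C_0(T^\dagger-t)$. This proves (ii). ∎

**Remark 4.1.** Since there are finitely many segments, (ii) gives $\liminf_{t\nearrow T^\dagger}L_e(t)=0$ for some $e$. This is the conclusion reached in [4, Section 4].

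## 5. Convergence at the maximal time

We prove Theorem 3.2 (iii). Let $T^\dagger<+\infty$ and set
$$I(t):=\sum_{v\text{ simple}}\ \sum_{e\ni v}|\kappa_e|.$$
It suffices to show that $|\kappa_e|\le I$ for every edge and that $\int_0^{T^\dagger}I\,dt<+\infty$. Indeed, $X'$ is then integrable by (2.4), so the vertices and the lengths converge. By (ii), one of the limit lengths is zero.

*Step 1: $|\kappa_e|\le I$.* We may assume that $\kappa_e\ne0$ and that $e$ joins two triple junctions. Let $\lambda$ be the larger of their potentials, and let $J$ be the set of junctions with potential at least $\lambda$. For $v\in J$, Lemma 2.3 (b) reads
$$\sum_{g=[v,w]}\frac{u_v-u_g(w)}{L_g}=0,$$
where $g$ runs over the segments at $v$. Sum over $v\in J$. Segments with both endpoints in $J$ cancel. Each segment $g$ leading to a junction outside $J$ contributes $|\kappa_g|$, and $e$ is one of these. The remaining segments end at simple vertices, so their total contribution has modulus at most $I$. Hence $|\kappa_e|\le I$.

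*Step 2: dissipation.* Consider the renormalized length
$$E:=\sum_{e\text{ segment}}L_e-\sum_{e\text{ half-line},\ v\in e}X_v\cdot\xi_{v,e}=-\sum_vX_v\cdot\sum_{e\ni v}\xi_{v,e}.$$
Triple junctions do not contribute to the last expression, and (2.5) gives $E'=-aI$. So it remains to bound $E$ from below. For this it is enough to bound $X_v\cdot\xi_{v,e}$ from above for each half-line $e$.

*Step 3: the endpoint of a half-line does not escape.* Choose coordinates in which the half-line lies on the $x_2$-axis and points upwards, so that $X_v=(0,H(t))$. Describe directions by their angle with the $x_1$-axis. At each vertex, the outgoing directions belong to one of the triples
$$\{90^\circ,-30^\circ,-150^\circ\},\qquad\{-90^\circ,30^\circ,150^\circ\}.$$
After a reflection, we may assume that $v$ has an edge in direction $-30^\circ$.

Build a path $\gamma$ from $v$ as follows. Leave each vertex in direction $\pm30^\circ$ if possible, otherwise in direction $90^\circ$ if possible, and otherwise stop. The path uses the same edges at all times. Put $\zeta:=(\frac12,\frac{\sqrt3}2)$. Along $\gamma$, both $x_1$ and $x\cdot\zeta$ are nondecreasing, and their sum is strictly increasing. So no vertex is repeated, and there are two cases.

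- *The path stops at a vertex $w$.* Its edges have directions $-90^\circ$ and $150^\circ$, so $W_w\cdot\zeta\le0$ by (2.5). Therefore
$$\tfrac{\sqrt3}2H(t)\le X_w(t)\cdot\zeta\le X_w(0)\cdot\zeta.$$
- *The path ends with a half-line.* This half-line has direction $\pm30^\circ$, or it lies on a fixed vertical line to the right of $v$. In either case there is $\delta>0$ such that $\gamma$ crosses the strip $\{0<x_1<\delta\}$ at all times. Let $A(t)=\int x_2\,dx_1$ be the signed area below $\gamma$ in this strip. Since $x\cdot\zeta\ge X_v\cdot\zeta$ on $\gamma$, we have $A\ge\delta(H-\delta)$. Moreover, $A$ changes only by the area swept by the segments, so almost everywhere
$$|A'|\le\sum_{e\text{ segment}}L_e|\kappa_e|\le2an.$$
Therefore $H(t)\le\delta+(A(0)+2anT^\dagger)/\delta$.

In both cases $H$ is bounded above on $[0,T^\dagger)$. This completes the proof of Theorem 3.2, and hence of Theorem 1.1. ∎
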